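# Elementary proofs of the de la Peña–Redondo theorems on covering functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** De la Peña and Redondo proved that balanced coverings are cleaving and reflect tameness, and that coverings induced by maps of quivers with relations preserve and reflect local representation-finiteness. We prove the cleaving theorem in a few lines and deduce the tameness theorem by a dimension count. The known proof of the finiteness theorem reduces it to the Galois case, due to Gabriel, Martínez-Villa and de la Peña. We prove it directly, by linear algebra and the fact that a covering of a forest is trivial. The argument works for every covering functor and contains a proof of the Galois case.

## 1. Statements

Let $k$ be a field and let $A,B$ be locally bounded $k$-categories. Modules are covariant linear functors to vector spaces. We write $\operatorname{ind}A$ for a set of representatives of the finite-dimensional indecomposable $A$-modules.

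The category $A$ is *locally representation-finite* if, for each object $a$, only finitely many $X\in\operatorname{ind}A$ have $X(a)\neq0$. For algebraically closed $k$, it is *tame* if, for each $a$ and $m$, the $X\in\operatorname{ind}A$ with $X(a)\ne0$ and $\dim X=m$ lie in finitely many families $N\otimes_{k[t]}k[t]/(t-\mu)$, $\mu\in k$. Here each $N$ is an $A$-$k[t]$-bimodule, free of finite rank over $k[t]$.

A linear functor $F:A\to B$ is a *covering functor* [BG] if it is onto on objects and induces bijections
$$\bigoplus_{Fb=j}A(a,b)\to B(Fa,j),\qquad \bigoplus_{Fa=i}A(a,b)\to B(i,Fb).\tag{1}$$
These give two projections $B(Fa,Fb)\to A(a,b)$. The covering is *balanced* [PR] if the two always coincide.

The pull-up $F_\bullet M=MF$ has the left adjoint $F_\lambda$, given by $F_\lambda X(j)=B(F-,j)\otimes_AX$. By (1), this space is $\bigoplus_{Fb=j}X(b)$. So $F_\lambda$ is exact and preserves dimension.

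**Theorem A.** *If $F$ is balanced, the unit $X\to F_\bullet F_\lambda X$ has a retraction, natural in the $A$-module $X$. Thus $F$ is cleaving, and every $X$ is a direct summand of $F_\bullet F_\lambda X$.*

**Theorem B.** *Let $k$ be algebraically closed. If $F$ is balanced and $B$ is tame, then $A$ is tame.*

**Theorem C.** *Let $k$ be algebraically closed and let $F$ be any covering functor. Then $A$ is locally representation-finite if and only if $B$ is. In that case $F_\lambda$ preserves indecomposable modules and Auslander–Reiten sequences, and*
$$F_\bullet M\ \cong\bigoplus_{X\in\operatorname{ind}A,\ F_\lambda X\cong M}X\qquad\text{for every }M\in\operatorname{ind}B.\tag{2}$$

These contain the two main theorems of [PR], Theorems 0.1 and 0.2, including their sharper forms in Sections 3 and 4 of that paper.

### Previous proofs and what is new

**Cleaving.** The proof in [PR, §3] checks two naturality squares for a retraction. It then constructs a section on projectives, checks a third square, and extends to all modules. We look at the kernel of the same retraction, which is visibly a sub-bimodule. The link between split bimodule inclusions and cleaving functors is from [BGRS, §3].

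**Tameness.** The proof in [PR] invokes de la Peña's weak tameness criterion [P]. We give the standard dimension count directly, using only the theorems of Drozd and Chevalley. No novelty is claimed for this deduction.

**Finite type.** This is the main simplification. The proof in [PR] applies to coverings induced by maps of quivers with relations. It uses:

- the universal cover of a quiver with relations [MP1];
- Gabriel's theorem on Galois coverings [G];
- the theorem of Martínez-Villa and de la Peña that, in finite type, a free action on objects is free on indecomposables [MP2];
- the cleaving theorem and an induction along the Auslander–Reiten quiver.

See [B, LLXC] for later accounts of the Galois theory.

Our proof uses none of these. It needs only the Krull–Schmidt theorem, minimal projective presentations and linear algebra. It takes more space than the deduction from [G, MP1, MP2] printed in [PR], but it replaces those results as well. It also removes the hypothesis on $F$. I have not found Theorem C for arbitrary covering functors in the literature.

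The method is a form of the matrix reduction of Kleiner, Roiter and Drozd, in Crawley-Boevey's language of bimodules with a derivation [CB2]. Drozd and Ovsienko [DO] combined matrix reduction with Galois coverings having torsion-free group. Our reduction step is canonical, so no group is needed to make it compatible with $F$.

## 2. Proof of Theorem A

Let $C(a,b)$ be the common kernel of the two projections $B(Fa,Fb)\to A(a,b)$. Thus
$$C(a,b)=\sum_{b'\neq b,\ Fb'=Fb}FA(a,b')=\sum_{a'\neq a,\ Fa'=Fa}FA(a',b).$$
The first expression shows that $C$ is stable under precomposition with morphisms of $A$. The second shows that it is stable under postcomposition. Hence $B(F-,F-)=A\oplus C$ as $A$-bimodules. Tensoring with $X$ gives
$$F_\bullet F_\lambda X=X\oplus(C\otimes_AX),$$
naturally in $X$, and the inclusion of $X$ is the unit. ∎

From now on $k$ is algebraically closed.

## 3. Proof of Theorem B

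Drozd's theorem [D, CB1] says that a finite-dimensional algebra $\Lambda$ that is not tame is wild. This means that tensoring with some $\Lambda$-$k\langle t_1,t_2\rangle$-bimodule, free of finite rank $n$ on the right, preserves indecomposability and non-isomorphy of finite-dimensional modules. The one-dimensional modules then give pairwise non-isomorphic indecomposable $\Lambda$-modules $X_p$, $p\in k^2$, of dimension $n$, whose matrices are polynomial in $p$.

Suppose that tameness of $A$ fails at $(a,m)$. Indecomposables have connected support and $A$ is locally bounded. So the indecomposables of dimension $m$ that are nonzero at $a$ all vanish outside one finite set $S$. The $A$-modules vanishing outside $S$ are the modules over a quotient $\Lambda$ of the algebra $\Gamma=\bigoplus_{b,c\in S}A(b,c)$. This $\Lambda$ is not tame, so we obtain modules $X_p$ as above.

By Theorem A and Krull–Schmidt, each $X_p$ is a summand of the $\Gamma$-module $(F_\bullet M)|_S$ for some indecomposable summand $M$ of $F_\lambda X_p$. Such an $M$ has dimension at most $n$ and is nonzero on $FS$. Since $B$ is tame, these $\Gamma$-modules lie in finitely many polynomial families $N_{i,\mu}$, $\mu\in k$. Put
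$$D_i=\{(p,\mu): X_p\text{ is a summand of }N_{i,\mu}\}.$$
This is a projection of the variety of tuples $(p,\mu,u,v)$ in which $u:X_p\to N_{i,\mu}$ and $v:N_{i,\mu}\to X_p$ are homomorphisms with $vu=1$. By Chevalley's theorem, $D_i$ is constructible. Its fibre over each $\mu$ is finite by Krull–Schmidt, so $\dim D_i\le1$. But the projections of the finitely many $D_i$ cover $k^2$, a contradiction. ∎

## 4. A reduction step

The idea for Theorem C is to classify projective presentations by successive approximation. Each approximation is governed by a quiver. Finite type forces the quiver for $B$ to be a forest, and then the quiver for $A$ consists of copies of its trees.

A *problem* $\mathcal K=(K,V,d)$ consists of a skeletally small Krull–Schmidt $k$-category $K$, a $K$-bimodule $V$, and linear maps $d:K(x,y)\to V(x,y)$ with
$$d(gf)=dg\cdot f+g\cdot df.$$
All the spaces $K(x,y)$ and $V(x,y)$ are finite-dimensional. Call $f$ *closed* if $df=0$. We require:

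- **(P1)** Finite direct sums can be chosen with closed injections and projections.
- **(P2)** Each $v\in V(x,x)$ equals $\phi^{-1}d\phi$ for some isomorphism $\phi:x\to y$ of $K$.

The closed morphisms form a subcategory $Z\mathcal K$. An object is called indecomposable if its endomorphism ring is local. Choose representatives of the indecomposables of $K$ and call them *vertices*. Call $\mathcal K$ *locally finite* if each vertex is a summand in $K$ of only finitely many indecomposables of $Z\mathcal K$, up to closed isomorphism.

**The problem $\mathcal P_A$.** Its objects are the maps $x:x_1\to x_0$ between finitely generated projective $A$-modules. Put
$$K(x,y)=\operatorname{Hom}(x_1,y_1)\times\operatorname{Hom}(x_0,y_0),\quad V(x,y)=\operatorname{Hom}(x_1,y_0),\quad df=yf_1-f_0x.$$
For (P2), take the identity pair from $x$ to $x+v$. With $P_a=A(a,-)$, the vertices are $P_a\to0$ and $0\to P_a$.

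Here $Z\mathcal P_A$ is the usual category of maps and commutative squares. Every object is the direct sum of a minimal projective presentation, an isomorphism, and a map to $0$. So its indecomposables are the minimal presentations of the $X\in\operatorname{ind}A$, together with $P_a\xrightarrow{1}P_a$ and $P_a\to0$.

If $P_a$ occurs in the minimal presentation of $X$, then $X(b)\ne0$ for one of the finitely many $b$ with $A(b,a)\neq0$. Hence $\mathcal P_A$ is locally finite when $A$ is locally representation-finite.

**Reduction.** For any problem, write $J$ for the radical of $K$, and put
$$V'=JV+VJ,\qquad K'=d^{-1}(V'),\qquad \mathcal K'=(K',V',d).$$
Then $K'$ is a subcategory of $K$ with the same objects, and $Z\mathcal K'=Z\mathcal K$.

For $r\in J$ we have $d(fr)\equiv f\,dr$ and $d(rf)\equiv dr\,f$ modulo $V'$. So
$$T=V/(V'+dJ)$$
is a bimodule annihilated by $J$. Let $Q_{\mathcal K}$ be the quiver on the vertices whose arrows $a\to b$ are a basis of $T(a,b)$.

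A *frame* of $x$ is a $K$-isomorphism $\phi:s\to x$, where $s=\bigoplus a^{m_a}$ is a sum of vertices as in (P1). On morphisms between such sums, $d$ acts entrywise. Each such morphism is uniquely $g+r$, where $g=(g_a)$ is a family of scalar matrices and $r\in J$. We have $dg=0$.

The class of $\phi^{-1}d\phi$ in $T(s,s)$ assigns an $m_b\times m_a$ matrix to each arrow $a\to b$. It is therefore a representation $\rho(\phi)$ of $Q_{\mathcal K}$. By (P2), every finite-dimensional representation arises in this way.

Below, paths and cycles are taken in the underlying unoriented graph and do not repeat vertices. Loops and double edges count as cycles.

**Lemma 1.**

1. *Let $\phi:s\to x$ and $\psi:t\to y$ be frames. A scalar map $g:s\to t$ is a morphism $\rho(\phi)\to\rho(\psi)$ if and only if $\psi(g+r)\phi^{-1}\in K'$ for some $r\in J$.*
2. *$\mathcal K'$ is a problem. The map $\rho$ is a bijection from the isomorphism classes of $K'$ to those of finite-dimensional representations of $Q_{\mathcal K}$, and it matches the indecomposables.*
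3. *If $\mathcal K$ is locally finite, then so is $\mathcal K'$, and $Q_{\mathcal K}$ has no cycle and no infinite path.*

*Proof.* (1) For $f=\psi(g+r)\phi^{-1}$, the Leibniz rule gives
$$\psi^{-1}(df)\phi\equiv(\psi^{-1}d\psi)\,g-g\,(\phi^{-1}d\phi)+dr\pmod{V'}.$$
This vanishes for some $r\in J$ exactly when $\rho(\psi)g=g\rho(\phi)$ in $T$.

(2) Choose a frame for each object. By (1), $f\mapsto g$ is a full and dense linear functor from $K'$ to the representations, with kernel contained in $J$. If $g$ is invertible, so is $f$, and $f^{-1}\in K'$ because $d(f^{-1})=-f^{-1}(df)f^{-1}$. So the functor is bijective on isomorphism classes. It preserves direct sums, and its kernel on each endomorphism ring is nilpotent. Hence it matches the indecomposables, and $K'$ is Krull–Schmidt. Conditions (P1) and (P2) are inherited.

(3) Let $a'$ be a vertex of $\mathcal K'$, and let $a$ be a vertex of $\mathcal K$ that is a $K$-summand of $a'$. Any object with $K'$-summand $a'$ has $K$-summand $a$. So $\mathcal K'$ is locally finite.

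A cycle supports infinitely many indecomposable representations with a one-dimensional space at each of its vertices. An infinite path supports an indecomposable on each finite initial segment. In both cases infinitely many indecomposables are nonzero at one vertex. By (2), they give pairwise non-isomorphic indecomposables of $K'$. These remain indecomposable and non-isomorphic in the subcategory $Z\mathcal K$, contradicting local finiteness. ∎

## 5. Coverings survive reduction

Let $\mathcal K=(K,V,d)$ and $\mathcal L=(L,U,d)$ be problems. We write $J$ for both radicals. Let $F:\mathcal K\to\mathcal L$ consist of a linear functor and a bimodule map $V(x,y)\to U(Fx,Fy)$, commuting with $d$.

Call a family of $L$-isomorphisms $\theta_\sigma:Fx_\sigma\to y$ *even* if, for every $z$, the maps
$$\begin{aligned}
\Theta:\ \bigoplus_\sigma K(z,x_\sigma)&\to L(Fz,y),&(f_\sigma)&\mapsto\sum\theta_\sigma\,Ff_\sigma,\\
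\bigoplus_\sigma K(x_\sigma,z)&\to L(y,Fz),&(f_\sigma)&\mapsto\sum Ff_\sigma\,\theta_\sigma^{-1}
\end{aligned}\tag{3}$$
are bijective, and so are the same maps with $V,U$ in place of $K,L$. We give arguments for the first line only; those for the second are dual.

Call $F$ a *covering* if there are a surjection $a\mapsto\bar a$ on vertices and $L$-isomorphisms $\theta_a:Fa\to\bar a$ such that $(\theta_a)_{\bar a=j}$ is even for each vertex $j$. This does not depend on the choice of vertices. A covering is injective on all $K(x,y)$ and $V(x,y)$.

For a covering functor $A\to B$ we have $F_\lambda P_a=P_{Fa}$. So (1) says that $F_\lambda:\mathcal P_A\to\mathcal P_B$ is a covering.

In the rest of this section, $F$ is a covering and $\mathcal L$ has finitely many vertices. In particular, the radical of $L$ is nilpotent.

**Lemma 2.** *We have $FJ\subseteq J$. For every even family $(\theta_\sigma)$:*

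1. *the bijections (3) match $J$ with $J$, $V'$ with $U'$, and $V'+dJ$ with $U'+dJ$;*
2. *every family $(\theta'_\sigma)$ with $\theta'_\sigma-\theta_\sigma\in J$ is even.*

*Proof.* Let $f:a\to b$ be a morphism between vertices with $Ff$ invertible. Write $\theta_a(Ff)^{-1}=\sum_c\theta_cFg_c$. Composing with $Ff$ and using the injectivity of (3) gives $g_af=1$. So $f$ is invertible. This proves $FJ\subseteq J$, and hence $FV'\subseteq U'$.

(1) First take the family $(\theta_a)_{\bar a=j}$ and a vertex $z$. Both $\bigoplus_a J(z,a)$ and $J(Fz,j)$ have codimension $1$ if $\bar z=j$, and codimension $0$ otherwise. So $\Theta$ matches them. By additivity this holds for all $z$.

Now take any even family. Consider a product $\beta\alpha$ through a vertex $j$, with $\alpha$ from $Fz$ to $j$ and $\beta$ from $j$ to $y$. One factor may lie in $U$. Write $\alpha=\sum_a\theta_aF\alpha_a$ and $\beta\theta_a=\sum_\sigma\theta_\sigma F\beta_{\sigma a}$. Then
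$$\Theta^{-1}(\beta\alpha)=\Big(\sum_a\beta_{\sigma a}\alpha_a\Big)_\sigma.$$
If $\alpha\in J$, then all $\alpha_a\in J$ by the first case. So $\Theta^{-1}$ sends $J=LJ$ into $J$, and $UJ$ into $VJ$. It follows that $\beta\in J$ implies $\beta_{\sigma a}\in J$, so $\Theta^{-1}$ also sends $JU$ into $JV$. The last assertion follows from $d(\Theta r)\equiv\Theta(dr)\pmod{U'}$ for radical $r$.

(2) By (1), $\theta'_\sigma-\theta_\sigma=\sum_\tau\theta_\tau Fn_{\tau\sigma}$ with $n_{\tau\sigma}\in J$. Thus $\Theta'=\Theta\circ(1+N)$ for the column-finite matrix $N=(n_{\tau\sigma})$. The radical of $K$ is nilpotent, since $F$ is faithful and $FJ\subseteq J$. So $1+N$ is invertible. ∎

**Proposition 3.** *If $\mathcal K$ or $\mathcal L$ is locally finite, then $F:\mathcal K'\to\mathcal L'$ is a covering.*

*Proof.* **Step 1: $Q_{\mathcal L}$ is a forest.** By Lemma 2(1), the maps $v\mapsto\theta_b(Fv)\theta_a^{-1}$ give bijections
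$$\bigoplus_{\bar b=j}T_{\mathcal K}(a,b)\cong T_{\mathcal L}(\bar a,j),\qquad\bigoplus_{\bar a=i}T_{\mathcal K}(a,b)\cong T_{\mathcal L}(i,\bar b).\tag{4}$$
Suppose that $Q_{\mathcal L}$ has a cycle. Consider the full subquiver of $Q_{\mathcal K}$ on the vertices above this cycle. By (4), each of its vertices has degree at least two, counting loops twice. So it contains a cycle or an infinite path. By Lemma 1(3), neither problem is locally finite, a contradiction.

Thus $Q_{\mathcal L}$ is a forest, and the spaces in (4) have dimension at most one. Choose the arrows of $Q_{\mathcal K}$ to be the preimages of those of $Q_{\mathcal L}$. Then (4) says that $Q_{\mathcal K}\to Q_{\mathcal L}$ is a covering of graphs. A covering of a forest is trivial: each component of $Q_{\mathcal K}$, which we call a *sheet*, maps isomorphically onto a component of $Q_{\mathcal L}$.

**Step 2: the new vertices.** Let $\phi:s\to x$ be a frame, with $s=\bigoplus a^{m_a}$ supported on one sheet. Let $\theta_s:Fs\to\bigoplus\bar a^{m_a}$ be the diagonal map with entries $\theta_a$. Then $\bar\phi=(F\phi)\theta_s^{-1}$ is a frame of $Fx$, and
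$$\bar\phi^{-1}d\bar\phi=\theta_s\,F(\phi^{-1}d\phi)\,\theta_s^{-1}+\theta_s\,d(\theta_s^{-1}).$$
The last term is diagonal, so it vanishes in $T_{\mathcal L}$ because $Q_{\mathcal L}$ has no loops. Hence $\rho(\bar\phi)$ is $\rho(\phi)$, transported from the sheet to its image.

By Lemma 1(2), $F$ therefore sends indecomposables of $K'$ to indecomposables of $L'$. Let $y$ be a vertex of $\mathcal L'$, with frame $\chi$. The representation $\rho(\chi)$ is supported on one tree. The vertices of $\mathcal K'$ above $y$ are then objects $x_\sigma$, exactly one for each sheet $\sigma$ over that tree, and there is at least one such sheet. Replacing each $x_\sigma$ by a $K'$-isomorphic object if necessary, we have frames $\phi_\sigma$ with $\rho(\bar\phi_\sigma)=\rho(\chi)$.

**Step 3: evenness.** The family $\chi\bar\phi_\sigma^{-1}:Fx_\sigma\to y$ is even for $\mathcal K\to\mathcal L$. Indeed, each sheet has exactly one vertex above each vertex $j$ of the tree. So, in these frames, the maps (3) are direct sums of the maps (3) for the families $(\theta_a)_{\bar a=j}$.

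By Lemma 1(1) with $g=1$, we can add radical terms to obtain $L'$-isomorphisms $\theta'_\sigma:Fx_\sigma\to y$. By Lemma 2, this family is still even for $\mathcal K\to\mathcal L$, and its map $\Theta'$ matches $V'$ with $U'$. Since $d\theta'_\sigma\in U'$, we have
$$d(\Theta'f)\equiv\Theta'(df)\pmod{U'}.$$
So $\Theta'f\in L'$ if and only if every $df_\sigma\in V'$. Thus $\Theta'$ also matches $K'$ with $L'$, and the family is even for $\mathcal K'\to\mathcal L'$. ∎

## 6. Proof of Theorem C

Assume that $A$ or $B$ is locally representation-finite. Start with the covering $\mathcal P_A\to\mathcal P_B$, which we also denote by $F$. One of its two sides is locally finite.

**Iteration.** Fix an object $w$ of $\mathcal P_B$, and alternate two operations on the current covering $\mathcal K\to\mathcal L$.

- *Restrict.* Replace $L$ by the full subcategory of objects isomorphic to summands of powers of $w$, and replace $K$ by its preimage. Both are closed under sums, summands and isomorphisms. So we still have a covering of problems, local finiteness is inherited, and $\mathcal L$ now has finitely many vertices.
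- *Reduce.* Pass to $\mathcal K'\to\mathcal L'$. By Proposition 3 and Lemma 1(3), this is again a covering with a locally finite side.

After a restriction, $U'(w,w)=U(w,w)$ implies $U=JU+UJ$, and hence $U=0$ because $J$ is nilpotent. So $\dim U(w,w)$ decreases strictly until $U=0$. Then $V=0$ too, and all morphisms are closed.

Neither operation changes the closed morphisms between the objects it keeps. We therefore end with a covering between full subcategories of $Z\mathcal P_A$ and $Z\mathcal P_B$. The second contains all objects isomorphic to summands of $w$ in $Z\mathcal P_B$, and the first is its preimage.

This has two consequences for the functor $F:Z\mathcal P_A\to Z\mathcal P_B$.

**(i)** *If $x$ is indecomposable, so is $Fx$.* To see this, take $w=Fx$.

**(ii)** *Let $y$ be indecomposable. Let the $x_\sigma$ represent the indecomposables with $Fx_\sigma\cong y$, and fix isomorphisms $\theta_\sigma:Fx_\sigma\to y$. Then*
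$$\Theta:\bigoplus_\sigma\operatorname{Hom}(z,x_\sigma)\to\operatorname{Hom}(Fz,y)$$
*is bijective for every $z$.* To see this, take $w=y\oplus Fz$. In the final covering, some family of isomorphisms $Fx_\sigma\to y$ is even. Since $\operatorname{End}(y)$ is local, our family differs from it only by nonzero scalar factors and radical terms. So ours is even by Lemma 2(2).

**Indecomposables and formula (2).** Let $X\in\operatorname{ind}A$ have minimal presentation $x$. By (i), $Fx$ is indecomposable, and its cokernel $F_\lambda X$ is nonzero. So $F_\lambda X$ is indecomposable, with minimal presentation $Fx$.

Let $y$ be the minimal presentation of $M\in\operatorname{ind}B$. The $x_\sigma$ in (ii) are then the minimal presentations of the $X\in\operatorname{ind}A$ with $F_\lambda X\cong M$. By adjunction, the $\theta_\sigma$ give a map of two-term complexes $\bigoplus x_\sigma\to F_\bullet y$. Apply (ii) with $z=(0\to P_a)$ and $z=(P_a\xrightarrow1P_a)$. This shows that the map is bijective at every object $a$, in degrees $0$ and $1$ respectively. Taking cokernels proves (2).

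**Finiteness.** Each $X\in\operatorname{ind}A$ occurs in (2) for exactly one $M$. Evaluating at $a$ and summing over $M$ gives
$$\sum_{X\in\operatorname{ind}A}\dim X(a)=\sum_{M\in\operatorname{ind}B}\dim M(Fa).$$
One side is finite for all $a$, so both are. Since $F$ is onto on objects, both $A$ and $B$ are locally representation-finite.

**Auslander–Reiten sequences.** Let $X$ be indecomposable. A map $u:X\to E$ is left almost split exactly when, for indecomposable $Y$, the cokernel of $\operatorname{Hom}(u,Y)$ has dimension $1$ for $Y\cong X$ and dimension $0$ otherwise. This holds because the radical is the only left ideal of codimension one in $\operatorname{End}(X)$.

By adjunction and (2),
$$\operatorname{coker}\operatorname{Hom}_B(F_\lambda u,M)\cong\bigoplus_{Y\in\operatorname{ind}A,\ F_\lambda Y\cong M}\operatorname{coker}\operatorname{Hom}_A(u,Y).$$
So $F_\lambda$ preserves left almost split maps. It is exact and preserves indecomposables, so it preserves Auslander–Reiten sequences. ∎

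**Remark.** For a Galois covering with group $G$, one has $F_\bullet F_\lambda X\cong\bigoplus_{g\in G}{}^gX$. In finite type, comparison with (2) shows that $G$ acts freely on $\operatorname{ind}A$, with orbit set $\operatorname{ind}B$. This recovers the theorem of [G, MP2] on which the earlier proof rests.

## References

- **[B]** K. Bongartz, *On representation-finite algebras and beyond*, arXiv:1301.4088.
- **[BG]** K. Bongartz, P. Gabriel, *Covering spaces in representation theory*, Invent. Math. 65 (1982), 331–378.
- **[BGRS]** R. Bautista, P. Gabriel, A. V. Roiter, L. Salmerón, *Representation-finite algebras and multiplicative bases*, Invent. Math. 81 (1985), 217–285.
- **[CB1]** W. Crawley-Boevey, *On tame algebras and bocses*, Proc. London Math. Soc. 56 (1988), 451–483.
- **[CB2]** W. Crawley-Boevey, *Matrix problems and Drozd's theorem*, Banach Center Publ. 26, Part 1 (1990), 199–222.
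- **[D]** Yu. A. Drozd, *Tame and wild matrix problems*, Lecture Notes in Math. 832 (1980), 242–258.
- **[DO]** Yu. A. Drozd, S. A. Ovsienko, *Coverings of tame boxes and algebras*, preprint, imath.kiev.ua/~drozd/cover.pdf.
- **[G]** P. Gabriel, *The universal cover of a representation-finite algebra*, Lecture Notes in Math. 903 (1981), 68–105.
- **[LLXC]** Y. Liu, N. Li, B. Xing, P. Chen, *A lecture note on covering theory in representation theory of algebras*, arXiv:2508.01563.
- **[MP1]** R. Martínez-Villa, J. A. de la Peña, *The universal cover of a quiver with relations*, J. Pure Appl. Algebra 30 (1983), 277–292.
- **[MP2]** R. Martínez-Villa, J. A. de la Peña, *Automorphisms of representation-finite algebras*, Invent. Math. 72 (1983), 359–362.
- **[P]** J. A. de la Peña, *Functors preserving tameness*, Fund. Math. 137 (1991), 177–185.
- **[PR]** J. A. de la Peña, M. J. Redondo, *Covering functors without groups*, arXiv:0803.4442.
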